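\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\Reveal}{\mathsf{Reveal}}
\newcommand{\val}{\operatorname{val}}

\title{Minimum $s$--$t$ Cuts with Few Cut Queries: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{cut query} to a hidden simple undirected graph names a set of vertices and is answered with the number of edges leaving that set. We ask how many such queries it takes to find a minimum $s$--$t$ cut.

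Jiang, Nanongkai, and Sawettamalya (SODA 2026) proved that $\tO(n^{8/5})$ randomized queries suffice. The bound has since been lowered to $\tO(n^{3/2})$, by Kenneth-Mordoch and Krauthgamer with randomization and by Buraczewski and Gawrychowski without it. These proofs rely on sparsifiers, graph decompositions, or counting small cuts.

We give an elementary proof that needs none of these tools. The algorithm augments along shortest paths among the edges discovered so far, and it obeys one extra rule: \emph{every vertex keeps a small stock of discovered edges that carry no flow}. It is deterministic, runs in polynomial time, and finds a minimum cut and a maximum flow with $O(n\sqrt{\nu+1}\,\log n)$ queries, where $\nu<n$ is the value of the cut. Its analysis takes one page.

The same algorithm is a deterministic two-party protocol that communicates $O(n\sqrt{\nu+1}\,\log n)$ bits.
\end{abstract}

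\section{Introduction}

Let $G=(V,E)$ be a simple undirected unweighted graph on $n$ vertices, with distinct terminals $s$ and $t$. The \emph{minimum $s$--$t$ cut} problem asks for a set that contains $s$, avoids $t$, and has as few edges leaving it as possible. We write $\nu$ for this smallest number of edges. We treat the problem in two models in which $G$ cannot be read directly.

\paragraph{Cut-query.}
Here the algorithm knows $V$, $s$ and $t$, and pays one query to learn the number of edges leaving a set of its choice. Rubinstein, Schramm, and Weinberg~\cite{RSW18} found a minimum $s$--$t$ cut with $\tO(n^{5/3})$ randomized queries,\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $n$.} and Anand, Saranurak, and Wang~\cite{ASW25} reached that bound deterministically. The first smaller exponent is due to Jiang, Nanongkai, and Sawettamalya~\cite{JNS26}. Their main theorem is a randomized algorithm that always makes $\tO(n^{8/5})$ queries and is correct with high probability. Kenneth-Mordoch and Krauthgamer~\cite{KK26} then obtained $\tO(n^{3/2})$ randomized queries, and Buraczewski and Gawrychowski~\cite{BG26} obtained $O(n^{3/2}\log n)$ deterministic queries.

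Each of these improvements on $n^{5/3}$ takes substantial machinery. \emph{Can augmenting paths alone do as well?} We show that they can.

\begin{theorem}[Main result \#1]\label{thm:query}
A minimum $s$--$t$ cut and a maximum $s$--$t$ flow of $G$ can be computed deterministically, in polynomial time, with $O(n\sqrt{\nu+1}\,\log n)$ cut queries. In particular, $O(n^{3/2}\log n)$ queries always suffice.
\end{theorem}

As $3/2<8/5$, this contains the main theorem of~\cite{JNS26}. The proof is self-contained.

\paragraph{Two-player communication.}
Here Alice holds $E_A$, Bob holds $E_B$, the edge set is $E=E_A\cup E_B$, and the cost is the number of bits they exchange. The second theorem of~\cite{JNS26} is a deterministic protocol of cost $\tO(n\nu^{4/7})$ for $\nu\ge1$. It follows from the same argument.

\begin{theorem}[Main result \#2]\label{thm:comm}
Alice and Bob can deterministically compute a minimum $s$--$t$ cut and a maximum $s$--$t$ flow of $G$ while exchanging $O(n\sqrt{\nu+1}\,\log n)$ bits.
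\end{theorem}

The contribution of this paper is the algorithm and its proof; the worst-case bounds are those of~\cite{BG26}. That paper also proves the bound $O(n\sqrt{\nu}\log n+n\log^4 n)$ in both models. As by-products, we remove the additive $n\log^4 n$ term and avoid the exponential-time local computation used there.

\subsection{Related Works}

\paragraph{Earlier proofs.}
The algorithm of~\cite{JNS26} grows a known subgraph one edge at a time. It chooses each edge so as to destroy many ``witnesses'' of small cuts, and stops with a nearly maximum flow. It then finishes with the sparsifier-based algorithm of~\cite{RSW18}, adapted to residual graphs. The proof in~\cite{BG26} keeps the witness argument and shrinks the family of witnesses. To do so, it maintains sparse connectivity certificates, splits the graph into a sparse part and highly connected pieces, and bounds the number of small cuts in each piece. The proof in~\cite{KK26}, which solves the more general all-pairs problem, goes through friendly cut sparsifiers and expander decomposition. Jiang and Terao~\cite{JT27}, as reported in~\cite{BG26}, find a maximum flow with $n^{1+o(1)}\sqrt{\nu}$ randomized queries.

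\paragraph{Origins of the ideas used here.}
Our algorithm is a version of the augmenting path method~\cite{FF56} with shortest paths~\cite{EK72}. Like~\cite{JNS26}, it works inside a growing known subgraph. Searching for augmenting paths in a sparse subset of the unused edges goes back to Karger and Levine~\cite{KL98}.

The closest earlier technique is that of Kenneth-Mordoch~\cite{Ken26}, who finds flows of value at most the minimum degree $\delta$ with $\tO(n)$ cut queries. He maintains a spanning forest of the unused edges, shortcuts each augmenting path to length $O(n/\delta)$, and repairs the forest at a cost proportional to that length. We too charge repairs to the augmenting paths. The difference is that we replace the forest by a stock of edges at each vertex. This removes the shortcutting procedure and the restriction on the flow value.

Claim~\ref{clm:path} is the classical argument that a connected graph of minimum degree $k$ has diameter $O(n/k)$; see~\cite{EPPT89}. Applying that argument only to high-degree vertices, while keeping every edge of the others, is familiar from approximate shortest paths; see for example~\cite{BC16}. The binary search in Proposition~\ref{prop:query} is standard~\cite{RSW18,JNS26}.

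\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and implements the one operation through which we access $G$. Section~\ref{sec:overview} states the algorithm and derives both theorems from two lemmas, which are proved in Section~\ref{sec:analysis}. Section~\ref{sec:open} lists some questions.

\section{Notations and Preliminaries}\label{sec:prelim}

\paragraph{Graph and Cut.}
For $S\subseteq V$, let $\partial(S)$ be the set of edges of $G$ with exactly one endpoint in $S$. The set $S$ is an \emph{$s$--$t$ cut} if $s\in S$ and $t\notin S$. Since $G$ is simple, $\nu\le|\partial(\{s\})|\le n-1$.

\paragraph{Flow.}
A \emph{flow} $F$ is an orientation of some of the edges in which every vertex other than $s$ and $t$ has equal in-degree and out-degree. Its value $\val(F)$ is the out-degree of $s$ minus the in-degree of $s$. Summing out-degree minus in-degree over an $s$--$t$ cut $S$ shows that $\val(F)$ is the number of edges of $F$ leaving $S$ minus the number entering $S$. This gives the following.

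\begin{fact}\label{fact:duality}
Every flow $F$ and $s$--$t$ cut $S$ satisfy $\val(F)\le|\partial(S)|$. Equality holds if and only if $F$ orients every edge of $\partial(S)$ out of $S$.
\end{fact}

\paragraph{Residual Graph.}
The algorithm maintains a set $H\subseteq E$ of \emph{known} edges and a flow $F$ that uses only known edges. The edges of $E\setminus H$ are \emph{hidden}. A known edge that $F$ does not use is \emph{spare}, and its endpoints are \emph{spare neighbors} of each other.

The \emph{residual graph} $H_F$ has arcs in both directions for each spare edge, and the reverse arc for each edge of $F$. To \emph{augment} along a simple $s$--$t$ path of $H_F$, orient its spare edges along the path and remove its other edges from $F$. The result is a flow whose value is larger by one.

\begin{definition}[Revealing an edge]
For $S\subseteq V$, the call $\Reveal(S)$ adds an arbitrary hidden edge of $\partial(S)$ to $H$. If there is no such edge, the call \emph{fails}.
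\end{definition}

\subsection{Cut-Query Model}

\begin{proposition}\label{prop:query}
A call to $\Reveal$ takes $O(\log n)$ cut queries.
\end{proposition}

\begin{proof}
Let $c(X)$ be the number of hidden edges in $\partial(X)$. One query determines it, because we can subtract the known edges. For disjoint $A,B\subseteq V$, the number of hidden edges between $A$ and $B$ is $\frac12\bigl(c(A)+c(B)-c(A\cup B)\bigr)$, which takes three queries. If $c(S)=0$, the call fails. Otherwise start from $A=S$ and $B=V\setminus S$. Halve $A$ repeatedly, and then $B$, each time keeping a half for which some hidden edge still joins $A$ to $B$. After at most $2\lceil\log_2 n\rceil$ halvings, $A$ and $B$ are the two endpoints of a hidden edge.
\end{proof}

\subsection{Two-Party Communication Model}

\begin{proposition}\label{prop:comm}
If both players know $H$ and $S$, then $\Reveal(S)$ takes $O(\log n)$ bits, and both know the new $H$.
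\end{proposition}

\begin{proof}
Alice names one of her hidden edges in $\partial(S)$ or says that she has none. In the latter case Bob does the same.
\end{proof}

\section{Overview}\label{sec:overview}

The plain augmenting path method may reveal $n-1$ edges in each search, for a total of about $n\nu$. To do better, we keep $k$ spare edges at every vertex. If a vertex runs out of hidden edges while we try to stock it, we \emph{close} it. All edges of a closed vertex are known, so it never needs restocking. The other vertices are \emph{open}.

The stock helps twice. First, an edge revealed by the search leads to an open vertex and hence to $k$ further new vertices, so a search reveals at most $n/k$ edges. Second, a shortest augmenting path visits at most $3n/k$ open vertices, so it uses up only $O(n/k)$ edges of the stock. The total is $O(nk+\nu n/k)$, which is smallest for $k\approx\sqrt{\nu}$. As $\nu$ is not known in advance, we let $k$ grow with the flow.

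\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\medskip
\textbf{Algorithm 1:} Shortest augmenting paths with a stock of spare edges.

\smallskip
\textbf{Input:} $V$, $s$, $t$, and access to $G$ through $\Reveal$.\\
\textbf{Output:} A minimum $s$--$t$ cut $S$ and a maximum flow $F$.

\smallskip
\textbf{Procedure:} Start with $H=F=\emptyset$ and every vertex open. For $j=1,2,\dots$, run the following \emph{phase} with $k_j=\lceil\sqrt{j}\,\rceil$.
\begin{enumerate}
\item \emph{Restock.} While some open vertex $v$ has fewer than $k_j$ spare edges, call $\Reveal(\{v\})$. If the call fails, close $v$.
\item \emph{Search.} While the set $S$ of vertices reachable from $s$ in $H_F$ does not contain $t$, call $\Reveal(S)$. If the call fails, output $S$ and $F$ and stop.
\item \emph{Augment} $F$ along a shortest $s$--$t$ path of $H_F$.
\end{enumerate}
\smallskip
\end{minipage}}
\end{center}

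\begin{lemma}[Correctness]\label{lem:correct}
Algorithm 1 stops in phase $\nu+1$ and outputs a minimum $s$--$t$ cut and a maximum flow of $G$.
\end{lemma}

\begin{lemma}[Cost]\label{lem:cost}
Algorithm 1 calls $\Reveal$ at most $17\,n\sqrt{\nu+1}$ times.
\end{lemma}

\subsection{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Run Algorithm 1 and answer each call by Proposition~\ref{prop:query}. Lemma~\ref{lem:correct} gives correctness, and Lemma~\ref{lem:cost} gives $O(n\sqrt{\nu+1}\,\log n)$ queries. This is $O(n^{3/2}\log n)$ because $\nu+1\le n$. The remaining work is bookkeeping and breadth-first search, which take polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Both players run Algorithm 1 with the same rule for breaking ties, and they answer each call by Proposition~\ref{prop:comm}. Their states agree at all times, so no other communication is needed. Now apply Lemmas~\ref{lem:correct} and~\ref{lem:cost}.
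\end{proof}

\section{Analysis of the Algorithm}\label{sec:analysis}

\subsection{Correctness: Proof of Lemma~\ref{lem:correct}}

\begin{proof}
Each call reveals a new edge, closes a vertex, or stops the algorithm, so every phase is finite. Phase $j$ begins with $\val(F)=j-1$, and $\val(F)\le\nu$ by Fact~\ref{fact:duality}, so the algorithm stops. At that moment $S$ is an $s$--$t$ cut, $\partial(S)$ contains no hidden edge, and no arc of $H_F$ leaves $S$. Hence $F$ orients every edge of $\partial(S)$ out of $S$. By Fact~\ref{fact:duality}, $|\partial(S)|=\val(F)$, and both $S$ and $F$ are optimal. In particular $\val(F)=\nu$, so the last phase is phase $\nu+1$.
\end{proof}

\subsection{Two Consequences of the Stock}

Fix a phase $j$. Step~1 leaves every open vertex with at least $k_j$ spare edges, and Step~2 only adds spare edges. Since $G$ is simple, the following holds from the end of Step~1 until the flow is augmented:
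\begin{equation}\label{eq:stock}
\text{every open vertex has at least $k_j$ distinct spare neighbors.}\tag{$*$}
\end{equation}

\begin{claim}\label{clm:search}
Step~2 of phase $j$ makes at most $n/k_j$ successful calls.
\end{claim}

\begin{proof}
Suppose a call reveals the edge $uv$, with $u\in S$ and $v\notin S$. Then $v$ is open, because a closed vertex has no hidden edge. Before the call, $v$ had at least $k_j$ spare neighbors by~\eqref{eq:stock}. None of them was in $S$, or else $v$ would have been reachable. After the call they are all reachable through $v$. Thus each successful call enlarges $S$ by at least $k_j$ vertices.
\end{proof}

\begin{claim}\label{clm:path}
The augmenting path of phase $j$ contains at most $3n/k_j$ open vertices.
\end{claim}

\begin{proof}
Let the path be $v_0,v_1,\dots,v_\ell$. If a vertex $w$ is a spare neighbor of both $v_a$ and $v_b$, where $a<b$, then $v_a\to w\to v_b$ is a walk in $H_F$. The path is shortest, so $b-a\le2$. Hence each of the $n$ vertices is a spare neighbor of at most three vertices of the path. By~\eqref{eq:stock}, $k_j$ times the number of open vertices on the path is at most $3n$.
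\end{proof}

\subsection{Putting All Together: Proof of Lemma~\ref{lem:cost}}

\begin{proof}
Let $J=\nu+1$ be the number of phases. For a vertex $v$, let $p_v$ be the number of augmenting paths that visit $v$ while it is open.

We claim that, over the whole run, Step~1 makes at most $k_J+2p_v$ calls for $v$. Consider the moment just before the last such call. The vertex $v$ is still open, so all earlier calls for $v$ succeeded, and they revealed distinct edges at $v$. At most $k_J-1$ of these edges are now spare, since otherwise the call would not be made. Each of the others lay on an earlier augmenting path. That path visited $v$ while $v$ was open, and it has at most two edges at $v$. So there were at most $k_J-1+2p_v$ earlier calls, as claimed.

By Claim~\ref{clm:path}, $\sum_v p_v\le\sum_{j\le J}3n/k_j$. By Claim~\ref{clm:search}, Step~2 makes at most $\sum_{j\le J}n/k_j$ successful calls in all, and it makes one call that fails. Since $\sum_{j\le J}1/\sqrt{j}\le2\sqrt{J}$, the total number of calls is at most
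\[
nk_J+\sum_{j=1}^{J}\frac{6n+n}{k_j}+1
\;\le\; n\bigl(\sqrt{J}+1\bigr)+14\,n\sqrt{J}+1
\;\le\; 17\,n\sqrt{J}. \qedhere
\]
\end{proof}

\begin{remark}[All minimum cuts]
It is noted in~\cite{JNS26} that their algorithm extends to listing all minimum $s$--$t$ cuts. So does ours, with at most $2n$ further calls. After the algorithm stops, keep calling $\Reveal$ on connected components of the graph of spare edges, until the call has failed on every component. A success merges two components, and a component on which a call fails never changes again, so there are at most $2n$ calls. Afterwards, any cut crossed by a hidden edge is also crossed by a spare edge. By Fact~\ref{fact:duality}, the minimum $s$--$t$ cuts of $G$ are then exactly the $s$--$t$ cuts that no arc of $H_F$ leaves, and these can be listed without further access to $G$.
\end{remark}

\section{Open Problems}\label{sec:open}

\paragraph{Fewer Queries for the Cut Alone.}
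Recovering the edges of a maximum flow requires $\Omega(n^{3/2}/\log n)$ cut queries~\cite[Lemma~1.8]{KK26}, so for flows Theorem~\ref{thm:query} is within a factor $O(\log^2 n)$ of optimal. For the cut alone, a lower bound of $\widetilde{\Omega}(n^{3/2})$ is conjectured in~\cite{KK26} but not proved.

\paragraph{Weighted Graphs.}
Property~\eqref{eq:stock} needs many spare edges to lead to many different vertices. Is there a substitute for it when edges have large capacities?

\paragraph{Is Restocking Needed?}
Without Step~1, the algorithm just reveals an edge across a minimum cut of the known graph until there is none. We do not know whether this always ends after $\tO(n^{3/2})$ calls.

\begin{thebibliography}{EPPT89}

\bibitem[ASW25]{ASW25}
A.~Anand, T.~Saranurak, and Y.~Wang.
Deterministic edge connectivity and max flow using subquadratic cut queries.
In \emph{SODA}, 2025.

\bibitem[BC16]{BC16}
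A.~Bernstein and S.~Chechik.
Deterministic decremental single source shortest paths: beyond the $O(mn)$ bound.
In \emph{STOC}, 2016.

\bibitem[BG26]{BG26}
A.~Buraczewski and P.~Gawrychowski.
Deterministic maximum $s$-$t$ flow using $\tO(n^{3/2})$ cut queries.
arXiv:2612.33517, 2026.

\bibitem[EK72]{EK72}
J.~Edmonds and R.~M. Karp.
Theoretical improvements in algorithmic efficiency for network flow problems.
\emph{Journal of the ACM}, 19(2), 1972.

\bibitem[EPPT89]{EPPT89}
P.~Erd\H{o}s, J.~Pach, R.~Pollack, and Z.~Tuza.
Radius, diameter, and minimum degree.
\emph{Journal of Combinatorial Theory, Series B}, 47(1), 1989.

\bibitem[FF56]{FF56}
L.~R. Ford and D.~R. Fulkerson.
Maximal flow through a network.
\emph{Canadian Journal of Mathematics}, 8, 1956.

\bibitem[JNS26]{JNS26}
Y.~Jiang, D.~Nanongkai, and P.~Sawettamalya.
Minimum $s$--$t$ cuts with fewer cut queries.
In \emph{SODA}, 2026. arXiv:2510.18274.

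\bibitem[JT27]{JT27}
Jiang and Terao.
To appear in \emph{SODA}, 2027. Cited from~\cite{BG26}.

\bibitem[Ken26]{Ken26}
Y.~Kenneth-Mordoch.
Deterministic global minimum cut using $\tO(n^{3/2})$ cut queries.
arXiv:2610.23461, 2026.

\bibitem[KK26]{KK26}
Y.~Kenneth-Mordoch and R.~Krauthgamer.
Faster all-pairs minimum cut: bypassing exact max-flow.
In \emph{STOC}, 2026. arXiv:2511.10036.

\bibitem[KL98]{KL98}
D.~R. Karger and M.~S. Levine.
Finding maximum flows in undirected graphs seems easier than bipartite matching.
In \emph{STOC}, 1998.

\bibitem[RSW18]{RSW18}
A.~Rubinstein, T.~Schramm, and S.~M. Weinberg.
Computing exact minimum cuts without knowing the graph.
In \emph{ITCS}, 2018.

\end{thebibliography}

\end{document}
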